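\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}

\title{A Short Proof of the Completeness of Transmission Eigenvectors\\ for Maxwell's Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haddar and Meng proved that a non-magnetic medium whose index of refraction is a constant different from one near the boundary, and has an argument varying by less than $\pi/4$, has an infinite discrete set of transmission eigenvalues with complete generalized eigenvectors. We give a short proof of their theorem without pseudo-differential calculus. It rests on a single $L^2$ bound for the resolvent, which Green's formula and a rescaling argument reduce to a uniqueness statement in a half-space. The same proof allows the index to vary near the boundary and replaces $\pi/4$ by $2\pi/3$.
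\end{abstract}

\section{Introduction}

Consider a time-harmonic electromagnetic wave of wave number $k$ that meets a non-magnetic medium with index of refraction $n$. The medium occupies a bounded, connected open set $D\subset\R^3$ with $C^\infty$ boundary $\Gamma$ and inward unit normal $\nu$. If nothing is scattered, the total and incident electric fields $E$ and $E_0$ satisfy
\begin{equation}\label{ITP}
\begin{gathered}
\curl^2E-k^2nE=0,\qquad \curl^2E_0-k^2E_0=0\qquad\text{in }D,\\
\nu\times(E-E_0)=0,\qquad \nu\times\curl(E-E_0)=0\qquad\text{on }\Gamma .
\end{gathered}
\end{equation}
The values of $k$ for which \eqref{ITP} has a nonzero solution are the transmission eigenvalues. The problem is not self-adjoint, so even their existence requires proof.

\medskip

Much is known for the Helmholtz equation; see the survey \cite{CV}. Sylvester \cite{S} proved discreteness when the contrast $n-1$ has a sign near the boundary only, and Kirsch \cite{K} gave a more elementary version of his argument. Robbiano \cite{R} used semiclassical analysis to prove that there are infinitely many eigenvalues and that the generalized eigenvectors are complete.

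\medskip

For Maxwell's equations with $n$ constant near $\Gamma$, discreteness was obtained in \cite{CHM} by boundary integral equations. Haddar and Meng \cite{HM} then proved existence and completeness by adapting Robbiano's method. They derive pseudo-differential equations for the normal and tangential traces and bootstrap to estimates in $\bH^6\times\bH^4$. The later results of Cakoni and Nguyen \cite{CN} on discreteness and of Fornerod and Nguyen \cite{FN} on completeness require a magnetic contrast on $\Gamma$, and so do not apply to \eqref{ITP}. We know of no other proof of the theorem in \cite{HM}. The one given here needs no parametrix, no flattening of the boundary and no regularity of solutions beyond $\bH^2$.

\medskip

The paper is organized as follows.

Section \ref{Formulation} introduces the operators $B_\lambda$ and $S_z$. The formulation comes from \cite{S,R,HM}, and the projection that removes gradients from \cite{HM}. No result of these papers is assumed.

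Section \ref{Estimates} contains the main step, an a priori estimate in $L^2$. We begin with an energy estimate that follows Sylvester's idea. We then argue by contradiction, rescaling at the wavelength and applying a Liouville theorem. This is the blow-up method familiar from \cite{GS,Si}, and we choose the center of the blow-up by averaging over translations, as in \cite{Li}. The half-space computation is a homogeneous, non-magnetic analogue of the one in \cite{CN}, and it leads to the boundary symbol found in \cite{HM}.

Section \ref{Inverse} deduces from this one estimate both the invertibility of $B_\lambda$ (by duality, as in \cite{HM}) and the decay of the singular values of $S_z$. Section \ref{Main} concludes with a classical completeness theorem. The Appendix lists the standard facts on Sobolev spaces that we use.

\medskip

We write $m:=n-1$ and work under the following hypothesis.

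\begin{assum}\label{A}
The function $n\in C^\infty(\overline D)$ is complex valued with $\re n>0$ on $\overline D$, and there is a constant $\omega\in\C$ such that $\re(\omega m)>0$ on $\Gamma$.
\end{assum}

In \cite{HM}, $m$ equals a nonzero constant $m_0$ near $\Gamma$, and one can take $\omega=\overline{m_0}$. With arguments taken in $(-\pi/2,\pi/2)$, the set
\[
C(m):=\{\arg(1/n(x));\ x\in\overline D\}
\]
is a compact interval. The spaces and the operator in the next statement are those of \cite{HM}; they are defined in Section \ref{Formulation}.

\begin{theorem}\label{main}
Let Assumption \ref{A} hold and let $C(m)$ have length less than $2\pi/3$. Then the set $\mathcal T$ of transmission eigenvalues is infinite and has no finite accumulation point. Moreover, there is $z\in\C\setminus\{0\}$ such that the eigenvalues of $S_z$ other than $-1/z$ are exactly the numbers $(k^2-z)^{-1}$, $k\in\mathcal T\setminus\{0\}$, and the generalized eigenvectors of $S_z$ span a dense subspace of
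\[
\bY:=\{u\in\bU(D);\ \dv(nu)=0\}\times\{v\in\bV(D);\ \dv v=0\}
\]
for the norm of $\bU(D)\times\bV(D)$.
\end{theorem}

This contains \cite[Theorem 1]{HM}. The density of ``eigenvectors'' stated there refers to the span of the generalized eigenvectors, as Section 5 of that paper makes explicit. The trivial value $k=0$ is not singled out there, but it has to be; see Section \ref{Discussion}.

\section{Formulation of the problem}\label{Formulation}

Let $\bL^2:=L^2(D)^3$ and $\bH^s:=H^s(D)^3$. The norm $\|\cdot\|$ is that of $L^2(D)$, the dot product is bilinear, and $\lesssim$ means inequality up to a constant factor. Set
\begin{align*}
\bL(\curl^2)&:=\{v\in\bL^2;\ \curl^2v\in\bL^2\},\\
\bH_0(\curl^2)&:=\{u\in\bL(\curl^2);\ \curl u\in\bL^2,\ \ \nu\times u=\nu\times\curl u=0\text{ on }\Gamma\}.
\end{align*}
For $u\in\bH_0(\curl^2)$, extension by zero commutes with $\curl$ and $\curl^2$, and
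\begin{equation}\label{interp}
\|\curl u\|^2=\int_D\curl^2u\cdot\bar u\le\|\curl^2u\|\,\|u\|.
\end{equation}
Both spaces are therefore Hilbert spaces for the norm $(\|u\|^2+\|\curl^2u\|^2)^{1/2}$.

\begin{definition}\label{TE}
A number $k\in\C$ is a transmission eigenvalue if \eqref{ITP} has a solution $(E,E_0)\ne0$ with $E,E_0\in\bL(\curl^2)$ and $E-E_0\in\bH_0(\curl^2)$.
\end{definition}

\subsection{Function spaces}

Let $\epsilon$ stand for $1$ or $n$. By the Lax--Milgram lemma, for each $F\in\bL^2$ there is a unique $p\in H^1_0(D)$ with
\begin{equation}\label{LM}
\dv(\epsilon\nabla p)=\dv F,\qquad\text{and}\qquad\|\nabla p\|\lesssim\|F\|.
\end{equation}
Taking $F=\epsilon u$ and setting $P_\epsilon u:=u-\nabla p$ defines a bounded projection of $\bL^2$ onto $\{u;\ \dv(\epsilon u)=0\}$. Its kernel $\nabla H^1_0(D)$ is contained in $\bH_0(\curl^2)$, so $P_\epsilon$ maps $\bH_0(\curl^2)$ to itself without changing the curl. The following properties are essentially known (compare \cite{H}).

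\begin{lemma}\label{spaces}
\textup{(i)} If $u\in\bH_0(\curl^2)$, then $\|P_\epsilon u\|_{\bH^2}\lesssim\|u\|+\|\curl^2u\|$.

\textup{(ii)} The realizations of $\curl^2$ in $\bL^2$ with domains $\bH_0(\curl^2)$ and $\bL(\curl^2)$ are adjoint to each other.
\end{lemma}

\begin{proof}
(i) The field $w=P_\epsilon u$ satisfies $\dv w=-\epsilon^{-1}\nabla\epsilon\cdot w$. Apply \eqref{divcurl} of the Appendix with $s=1$ to $w$ and to $\curl w$, and then with $s=2$ to $w$.

(ii) Both realizations are closed, so it suffices to show that $C_0^\infty(D)^3$ is dense in $\bH_0(\curl^2)$. Let $u$ and $w$ be as in (i). By the trace theorem there is $q\in H^3(D)$ with
\[
q=0,\qquad\partial_\nu q=\nu\cdot w,\qquad\partial_\nu^2q=\nu\cdot\partial_\nu w\qquad\text{on }\Gamma.
\]
Put $w_0=w-\nabla q$. On $\Gamma$ we have $w_0=0$ and $\nu\cdot\partial_\nu w_0=0$, hence $\curl u=\curl w_0=\nu\times\partial_\nu w_0$. The condition $\nu\times\curl u=0$ now gives $\partial_\nu w_0=0$. Thus $u\in H^2_0(D)^3+\nabla H^1_0(D)$, and both summands are limits of test fields in $\bH_0(\curl^2)$.
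\end{proof}

The spaces
\[
\bU(D):=\{u\in\bH_0(\curl^2);\ \dv u\in H^1(D)\},\qquad
\bV(D):=\{v\in\bL(\curl^2);\ \dv v\in H^1(D)\}
\]
carry their graph norms. By Lemma \ref{spaces}(i), the first factor of $\bY$ is $P_n\bH_0(\curl^2)$, and on it the norms of $\bU(D)$, $\bH_0(\curl^2)$ and $\bH^2$ are equivalent. We also set
\[
\bH(D):=P_n\bH_0(\curl^2)\times P_1\bL^2,\qquad \bX:=P_n\bL^2\times P_1\bL^2,
\]
with the norms of $\bH^2\times\bL^2$ and $\bL^2\times\bL^2$ respectively. The embeddings $\bY\subset\bH(D)\subset\bX$ are continuous. They are dense, as one sees by applying $P_n$ and $P_1$ to test fields.

\subsection{Reduction to the spectrum of an operator}

Define a closed operator $B$ in $\bL^2\times\bL^2$ by
\[
B(u,v):=\big(n^{-1}(\curl^2u-mv),\ \curl^2v\big),\qquad(u,v)\in\bH_0(\curl^2)\times\bL(\curl^2).
\]
The substitution $u=E-E_0$, $v=k^2E_0$ shows that $k\neq0$ is a transmission eigenvalue exactly when $k^2$ is an eigenvalue of $B$. Let $B_z:=B-z$ and $P(u,v):=(P_nu,v)$. Whenever $B_z$ has a bounded inverse $R_z$ on $\bL^2\times\bL^2$, we put
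\[
S_z:=PR_z .
\]
Spectral statements about $S_z$ refer to its restriction to $\bH(D)$, which it maps to itself by the next lemma.

\begin{lemma}\label{algebra}
Suppose that $R_z$ exists.

\textup{(i)} $S_z$ is a bounded bijection from $\bX$ onto $\bY$.

\textup{(ii)} If $R_{z+\tau}$ exists, then $(I-\tau S_z)^{-1}=I+\tau S_{z+\tau}$ on $\bH(D)$.

\textup{(iii)} A number $k\ne0$ lies in $\mathcal T$ if and only if $k^2\ne z$ and $(k^2-z)^{-1}$ is an eigenvalue of $S_z$.
\end{lemma}

\begin{proof}
The operator $B$ vanishes on $\mathcal N:=\ker P=\nabla H^1_0(D)\times\{0\}$. Hence $z\neq0$, both $B_z$ and $R_z$ preserve $\mathcal N$, and $PR_zP=PR_z$.

(i) If $(f,g)\in\bX$ and $(u,v)=R_z(f,g)$, the equations bound $\curl^2u$ and $\curl^2v$ in $\bL^2$ and give $z\dv v=-\dv g=0$. So $S_z:\bX\to\bY$ is bounded. If $\Phi\in\bX$ and $S_z\Phi=0$, then $R_z\Phi\in\mathcal N$, so $\Phi\in\mathcal N\cap\bX=\{0\}$. If $\Psi\in\bY$, then $PB_z\Psi\in\bX$ and $S_zPB_z\Psi=\Psi$.

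(ii) Applying $P$ to the resolvent identity gives $S_{z+\tau}-S_z=\tau S_zS_{z+\tau}=\tau S_{z+\tau}S_z$.

(iii) Let $\lambda=k^2$. If $B\Phi=\lambda\Phi$ with $\Phi\ne0$, then $\lambda\ne z$, $P\Phi\ne0$ and $S_zP\Phi=(\lambda-z)^{-1}P\Phi$. Conversely, let $S_z\Psi=(\lambda-z)^{-1}\Psi$ with $\Psi\ne0$. Then $\Psi\in\bY$ and $\Psi-(\lambda-z)R_z\Psi\in\mathcal N$. Applying $B_z$ gives $B\Psi-\lambda\Psi\in\mathcal N$. So $\Phi:=\lambda^{-1}B\Psi$ lies in $\Psi+\mathcal N$, is nonzero, and satisfies $B\Phi=B\Psi=\lambda\Phi$.
\end{proof}

\section{A priori estimates}\label{Estimates}

Let $\Sigma\subset\C$ be the closed convex cone generated by $1$ and the values of $1/n$. Fix a compact subset $K$ of the unit circle that does not meet $\Sigma$. For $h>0$ and $\mu\in K$ we consider the system
\begin{equation}\label{sys}
h^2\curl^2u-\mu nu-mv=f,\qquad h^2\curl^2v-\mu v=g\qquad\text{in }D,
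\end{equation}
where $u\in\bH_0(\curl^2)$ and $v\in\bL(\curl^2)$. Constants in this section depend only on $D$, $n$ and $K$.

Our aim is to bound $u$ and $v$ by $f$ and $g$ when $h$ is small. Lemma \ref{energy} does so up to a term $\|u\|$, and shows that $u$ cannot oscillate on scales much smaller than $h$. If the term $\|u\|$ could not be dropped, magnifying by $1/h$ would therefore produce a nonzero solution of a problem with constant coefficients. Lemma \ref{liouville} says that there is none.

\subsection{An energy estimate}

\begin{lemma}\label{energy}
If \eqref{sys} holds with $\dv f=\dv g=0$ and $h$ is small enough, then
\[
\|v\|+h\|u\|_{\bH^1}\lesssim A:=\|u\|+\|f\|+\|g\|.
\]
\end{lemma}

\begin{proof}
Taking divergences in \eqref{sys} gives
\begin{equation}\label{divs}
\dv v=0,\qquad \mu n\dv u=-\nabla n\cdot(\mu u+v).
\end{equation}
By Assumption \ref{A} there is a real $\chi\in C_0^\infty(D)$ with $\re(\omega m)+\chi^2>0$ on $\overline D$. Since $\curl^2v=-\Delta v$,
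\[
(-h^2\Delta-\mu)(\chi v)=\chi g+h^2(\Delta\chi)v-2h^2\sum_{i=1}^3\partial_i(v\,\partial_i\chi)\qquad\text{in }\R^3.
\]
As $\big|h^2|\xi|^2-\mu\big|\gtrsim1+h^2|\xi|^2$, Plancherel's theorem gives $\|\chi v\|\lesssim\|g\|+h\|v\|$.

Next, multiply the first equation in \eqref{sys} by $\bar v$ and use Lemma \ref{spaces}(ii) and the second equation:
\[
\int_Dm|v|^2=\int_Du\cdot\overline{(\mu v+g)}-\int_D(\mu nu+f)\cdot\bar v .
\]
It follows that
\[
\|v\|^2\lesssim\Big|\int_Dm|v|^2\Big|+\|\chi v\|^2\lesssim A\|v\|+A^2+h^2\|v\|^2,
\]
so $\|v\|\lesssim A$ for small $h$. Then $h^2\|\curl^2u\|\lesssim A$ by \eqref{sys}, $h\|\curl u\|\lesssim A$ by \eqref{interp}, and $\|\dv u\|\lesssim A$ by \eqref{divs}. Inequality \eqref{divcurl} with $s=1$ completes the proof.
\end{proof}

\subsection{Uniqueness for constant coefficients}

Let $\rho(y):=(1+|y|)^{-4}$, which is integrable on $\R^3$, and let $\bL^2_\rho:=L^2(\R^3,\rho\,dy)^3$. The elements of this space are tempered distributions.

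\begin{lemma}\label{liouville}
Let $\mu\in K$ and $n_0=n(x_0)$ with $x_0\in\overline D$. Suppose that either $\Omega=\R^3$, or $\Omega$ is an open half-space and $n_0\neq1$. If $U,\curl U,V\in\bL^2_\rho$ vanish outside $\Omega$ and
\begin{equation}\label{model}
\curl^2U-\mu n_0U=(n_0-1)V\quad\text{in }\R^3,\qquad\curl^2V=\mu V\quad\text{in }\Omega,
\end{equation}
then $U=0$.
\end{lemma}

\begin{proof}
The field $W:=V+\mu U$ satisfies $\curl^2W=\mu n_0W$ in $\Omega$. Hence
\[
\dv V=\dv W=0,\qquad-\Delta V=\mu V,\qquad-\Delta W=\mu n_0W\qquad\text{in }\Omega.
\]
We show that $V=W=0$. Because $\mu\notin\Sigma$, neither $\mu$ nor $\mu n_0$ lies in $[0,\infty)$. If $\Omega=\R^3$, the claim follows by Fourier transformation.

Otherwise, after a rigid motion, $\Omega=\{(y',t);\ y'\in\R^2,\ t>0\}$. A hat will denote the Fourier transform in $y'$, and a prime the first two components of a vector. Let
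\[
a(\xi)=(|\xi|^2-\mu)^{1/2},\qquad b(\xi)=(|\xi|^2-\mu n_0)^{1/2}\qquad(\xi\in\R^2)
\]
be the roots with positive real part. They are smooth functions of $\xi$.

For $t>0$ we have $\partial_t^2\hat V=a^2\hat V$, so the distribution $e^{-at}(\partial_t+a)\hat V$ is independent of $t$. Test it against $\phi(\xi,t-T)$, where $\phi\in C_0^\infty(\R^2\times(0,\infty))$, and let $T\to\infty$. Since $\hat V$ is tempered and $e^{-at}$ decays exponentially, the limit is zero. Thus $(\partial_t+a)\hat V=0$ for $t>0$. The same reasoning applies to $W$, and so
\[
\hat V=e^{-at}\alpha,\qquad\hat W=e^{-bt}\beta\qquad(t>0)
\]
for some $\alpha,\beta\in\mathcal D'(\R^2)^3$. The divergence conditions read
\begin{equation}\label{divfree}
i\xi\cdot\alpha'=a\alpha_3,\qquad i\xi\cdot\beta'=b\beta_3 .
\end{equation}

The fields $U$, $\curl U$ and $\curl^2U$ belong to $\bL^2_\rho$. Their transforms, tested in $\xi$, are locally integrable functions of $t$ and so carry no Dirac mass at $t=0$. Hence the tangential components of $\hat U$ and $\widehat{\curl U}$ do not jump there. Since $\mu U=W-V$ vanishes for $t<0$, this means that
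\begin{equation}\label{cauchy}
\alpha'=\beta',\qquad a\alpha'+i\xi\alpha_3=b\beta'+i\xi\beta_3 .
\end{equation}
Take the dot product of both equations with $i\xi$ and use \eqref{divfree}. The first gives $a\alpha_3=b\beta_3$. The second gives $(a^2-|\xi|^2)\alpha_3=(b^2-|\xi|^2)\beta_3$, that is, $\alpha_3=n_0\beta_3$. Therefore $(n_0a-b)\beta_3=0$. But
\[
(n_0a+b)(n_0a-b)=n_0(n_0-1)\big((1+1/n_0)|\xi|^2-\mu\big)
\]
never vanishes, because $(1+1/n_0)|\xi|^2\in\Sigma$. So $\alpha_3=\beta_3=0$, and \eqref{cauchy} reduces to $(a-b)\alpha'=0$. As $a^2-b^2=\mu(n_0-1)\ne0$, we conclude that $\alpha=\beta=0$.
\end{proof}

\subsection{The estimate in $L^2$}

\begin{theorem}\label{apriori}
Let Assumption \ref{A} hold. For $h$ small enough and $\mu\in K$, every solution of \eqref{sys} satisfies
\[
\|u\|+\|v\|\lesssim\|f\|+\|g\|.
\]
\end{theorem}

\begin{proof}
\textit{Step 1: reduction to divergence-free data.} By \eqref{LM} we can choose first $p$ and then $q$ in $H^1_0(D)$ so that
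\[
\tilde g:=g-\mu\nabla p\qquad\text{and}\qquad\tilde f:=f-m\nabla p-\mu n\nabla q
\]
are divergence free, with $\|\nabla p\|+\|\nabla q\|\lesssim\|f\|+\|g\|$. The pair $(u+\nabla q,v+\nabla p)$ solves \eqref{sys} with data $(\tilde f,\tilde g)$. So we may assume that $\dv f=\dv g=0$, and by Lemma \ref{energy} it is enough to bound $\|u\|$.

Suppose that the bound fails. Then there are $h_j\to0$, $\mu_j\to\mu\in K$ and solutions $(u_j,v_j)$ with divergence-free data such that
\[
\|u_j\|=1,\qquad\|f_j\|+\|g_j\|\le1/j .
\]

\medskip
\textit{Step 2: choice of a center.} Let $\tilde u_j$ be the image of $u_j$ under a fixed extension operator from $D$ to $\R^3$ that is bounded in both $L^2$ and $H^1$. Extend $u_j,v_j,f_j,g_j$ themselves by zero. By Lemma \ref{energy}, the functions
\[
e_j:=|\tilde u_j|^2+h_j^2|\nabla\tilde u_j|^2+|v_j|^2+j^2|f_j|^2+j^2|g_j|^2
\]
are bounded in $L^1(\R^3)$. Fix $M$ with $\|\rho\|_{L^1}\|e_j\|_{L^1}<4\pi M/3$ for all $j$. There is then a point $x_j\in\R^3$ such that
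\begin{equation}\label{center}
\int_{\R^3}\rho(y)\,e_j(x_j+h_jy)\,dy<M\int_{|y|<1}|u_j(x_j+h_jy)|^2\,dy=:Mc_j^2 .
\end{equation}
Indeed, by Fubini's theorem the integrals of the two sides with respect to $x_j$ are $\|\rho\|_{L^1}\|e_j\|_{L^1}$ and $4\pi M/3$. The inequality is strict, so $c_j>0$ and $\operatorname{dist}(x_j,D)<h_j$.

Put $U_j(y):=c_j^{-1}u_j(x_j+h_jy)$, and define $\tilde U_j,V_j,F_j,G_j$ in the same way. Let $D_j:=(D-x_j)/h_j$ and $n_j(y):=n(x_j+h_jy)$, where $n$ is extended continuously to $\R^3$. Then
\begin{equation}\label{scaled}
\curl^2U_j-\mu_jn_jU_j-(n_j-1)V_j=F_j\quad\text{in }\R^3,\qquad
\curl^2V_j-\mu_jV_j=G_j\quad\text{in }D_j .
\end{equation}
The first equation holds in all of $\R^3$ because $u_j\in\bH_0(\curl^2)$. By \eqref{center}, $\tilde U_j$, its first derivatives and $V_j$ are bounded in $\bL^2_\rho$. So are $U_j=1_{D_j}\tilde U_j$ and $\curl U_j=1_{D_j}\curl\tilde U_j$. Moreover $F_j,G_j\to0$ in $\bL^2_\rho$, and $\int_{|y|<1}|U_j|^2=1$.

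\medskip
\textit{Step 3: passage to the limit.} Let $d$ be the signed distance to $\Gamma$, positive in $D$. Along a subsequence, $x_j\to x_0\in\overline D$ and $d(x_j)/h_j\to\ell\in[-1,\infty]$. If $\ell=\infty$, put $\Omega=\R^3$. If $\ell<\infty$, then $x_0\in\Gamma$, so $n(x_0)\ne1$, and
\[
h_j^{-1}d(x_j+h_jy)\to\ell+\nu(x_0)\cdot y
\]
locally uniformly; in this case put $\Omega=\{y;\ \ell+\nu(x_0)\cdot y>0\}$. In both cases $1_{D_j}\to1_\Omega$ almost everywhere, each compact subset of $\Omega$ lies in $D_j$ for large $j$, and $n_j\to n(x_0)$ locally uniformly.

By Rellich's theorem, a subsequence of $\tilde U_j$ converges in $L^2_{\rm loc}(\R^3)$. Hence $U_j=1_{D_j}\tilde U_j$ converges in $L^2_{\rm loc}(\R^3)$ to a field $U$ with $\int_{|y|<1}|U|^2=1$. We may also assume that $U_j$, $\curl U_j$ and $V_j$ converge weakly in $\bL^2_\rho$. Their limits $U$, $\curl U$ and $V$ vanish outside $\Omega$, and \eqref{scaled} gives \eqref{model}. Lemma \ref{liouville} yields $U=0$, a contradiction.
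\end{proof}

\section{The resolvent of $B$}\label{Inverse}

We keep the set $K$ of Section \ref{Estimates}.

\begin{theorem}\label{resolvent}
Let Assumption \ref{A} hold. If $\lambda/|\lambda|\in K$ and $|\lambda|$ is large enough, then $R_\lambda$ exists, and $S_\lambda$ is bounded on $\bH(D)$ uniformly in $\lambda$.
\end{theorem}

\begin{proof}
Let $B_\lambda(u,v)=(f,g)$, $h=|\lambda|^{-1/2}$ and $\mu=h^2\lambda$. Then $(h^{-2}u,v)$ solves \eqref{sys} with data $(nf,h^2g)$. Theorem \ref{apriori} and the equation for $u$ give
\begin{equation}\label{bound}
|\lambda|\,\|u\|+\|\curl^2u\|+\|v\|\lesssim\|f\|+|\lambda|^{-1}\|g\|.
\end{equation}
So the closed operator $B_\lambda$ is injective and has closed range. To see that the range is dense, let $w,\phi\in\bL^2$ satisfy
\[
\int_D(\curl^2u-\lambda nu-mv)\cdot w+\int_D(\curl^2v-\lambda v)\cdot\phi=0
\]
for all $(u,v)$ in the domain of $B$. Taking $v=0$ gives $\curl^2w=\lambda nw$. Taking $u=0$ and using Lemma \ref{spaces}(ii) gives $\phi\in\bH_0(\curl^2)$ and $\curl^2\phi-\lambda\phi=mw$. These two equations imply $B_\lambda(\phi,w-\lambda\phi)=0$, whence $\phi=w=0$. Thus $R_\lambda$ exists. The bound on $S_\lambda$ follows from \eqref{bound} and Lemma \ref{spaces}(i).
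\end{proof}

The compactness of $S_z$ requires no further regularity theory. Because $v$ is subject to no boundary condition, a weak norm of $g$ is enough to control the solution.

\begin{lemma}\label{schatten}
If $R_z$ exists, then $S_z$ is compact on $\bH(D)$ and its singular values satisfy $s_j(S_z)=O(j^{-2/3})$.
\end{lemma}

\begin{proof}
Let $J:\bH^2\to\bL^2$ be the embedding and $J^*$ its Hilbert space adjoint. Take $(f,g)\in\bH(D)$ and $(u,v)=R_z(f,g)$. By the Riesz representation theorem there is $\psi\in\bH_0(\curl^2)$ such that, with $w:=\curl^2\psi$,
\[
\int_D\big(w\cdot\curl^2\bar\phi+\psi\cdot\bar\phi\big)=\int_Dg\cdot\bar\phi\qquad\text{for all }\phi\in\bH_0(\curl^2).
\]
Since $\dv g=0$, the choice $\phi=\psi$ gives
\[
\|w\|^2+\|\psi\|^2=\int_Dg\cdot\overline{P_1\psi}\le\|J^*g\|_{\bH^2}\|P_1\psi\|_{\bH^2}.
\]
Hence $\|w\|+\|\psi\|\lesssim\|J^*g\|_{\bH^2}$ by Lemma \ref{spaces}(i). Moreover $\curl^2w=g-\psi$, so $w\in\bL(\curl^2)$ and
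\[
B_z(u,v-w)=(f+n^{-1}mw,\ \psi+zw).
\]
As $R_z$ is bounded, $\|u\|+\|v\|\lesssim\|f\|+\|J^*g\|_{\bH^2}$. The same bound holds for $\curl^2u=znu+mv+nf$. Using Lemma \ref{spaces}(i) again, we obtain
\[
\|S_z(f,g)\|_{\bH(D)}\lesssim\|Jf\|+\|J^*g\|_{\bH^2}.
\]
So $S_z$ is compact, and the min-max principle gives $s_j(S_z)\lesssim s_j(J\oplus J^*)=O(j^{-2/3})$; see the Appendix.
\end{proof}

\section{Existence of transmission eigenvalues and completeness}\label{Main}

We use the following classical consequence of Carleman's inequality and the Phragm\'en--Lindel\"of principle. It plays the role that Agmon's theorem plays in \cite{R,HM}.

\begin{lemma}[{see \cite[Theorem XI.9.29]{DS}}]\label{complete}
Let $S$ be an injective compact operator with dense range on a Hilbert space, and suppose that $\sum_js_j(S)^r<\infty$ for some $r\ge1$. Suppose that finitely many rays from the origin divide $\C$ into sectors of opening less than $\pi/r$, and that $\|(I-\tau S)^{-1}\|=O(|\tau|^N)$ for some $N$ as $\tau\to\infty$ along each ray. Then the generalized eigenvectors of $S$ span a dense subspace.
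\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
The opening of $\Sigma$ equals the length of $C(m)$ if $0\in C(m)$, and is less than $\pi/2$ otherwise. In either case it is less than $2\pi/3$. We can therefore choose $r>3/2$ and finitely many rays, with directions outside $\Sigma$, that divide $\C$ into sectors of opening less than $\pi/r$. Choose $K$ to contain $-1$ and a neighborhood of each of these directions.

By Theorem \ref{resolvent}, $R_z$ exists for some $z<0$. For large $\tau$ on one of the rays, the direction of $z+\tau$ lies in $K$. Theorem \ref{resolvent} and Lemma \ref{algebra}(ii) then give $\|(I-\tau S_z)^{-1}\|=O(|\tau|)$ on $\bH(D)$. By Lemma \ref{schatten}, $\sum_js_j(S_z)^r<\infty$. By Lemma \ref{algebra}(i), $S_z$ is injective and maps every dense subspace of $\bX$ onto a dense subspace of $\bY$. In particular $S_z\bH(D)$ is dense in $\bY$, and hence in $\bH(D)$.

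Lemma \ref{complete} now shows that the span $\mathcal E$ of the generalized eigenvectors is dense in $\bH(D)$, and hence in $\bX$. Since $S_z\mathcal E\subset\mathcal E\subset\bY$, it is also dense in $\bY$.

Finally, $S_z$ is compact and injective. So its eigenvalues are nonzero, have finite algebraic multiplicity, and can accumulate only at $0$. There are infinitely many of them because $\mathcal E$ has infinite dimension. The assertions about $\mathcal T$ follow from Lemma \ref{algebra}(iii).
\end{proof}

\subsection{Discussion}\label{Discussion}

\textit{The operator $S_z$.} In \cite{HM}, $B_z$ is restricted to $\bU(D)\times\bV(D)$ and inverted on data with $\dv(nf),\dv g\in H^1(D)$. When $n$ is constant near $\Gamma$, that inverse is a restriction of ours. Indeed, for such data $(u,v)=R_z(f,g)$ satisfies $\dv v=-z^{-1}\dv g\in H^1(D)$. So $\Delta v\in\bL^2$, and $v$ is of class $H^2$ near the support of $\nabla m$. It follows that $\dv(nu)=-z^{-1}\dv(nf+mv)\in H^1(D)$. Then $u\in\bH^1$ by \eqref{divcurl}, and therefore $\dv u\in H^1(D)$. The two definitions of $S_z$ thus agree.

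\medskip

\textit{The value $k=0$.} With Definition \ref{TE}, $0$ always belongs to $\mathcal T$: take $E=E_0$ to be a nonzero constant. Every eigenvalue of $S_z$ therefore has the form $(k^2-z)^{-1}$ with $k\in\mathcal T$. However, $-1/z$ need not be an eigenvalue. Let $D$ be a ball and $n$ a constant. By the proof of Lemma \ref{algebra}(iii), an eigenvector $(u,v)\in\bY$ for $-1/z$ would satisfy $\curl^2v=0$ and $\curl^2u-mv=n\nabla p$ with $p\in H^1_0(D)$. Taking the divergence gives $p=0$. Then $m\|v\|^2=\int_D\curl^2u\cdot\bar v=0$, and $\curl u=0$ by \eqref{interp}. So $u$ is the gradient of a harmonic function that is constant on $\Gamma$, and $u=0$. The exception made for $k=0$ in Theorem \ref{main} cannot be removed.

\medskip

\textit{Limits of the method.} The constant in Theorem \ref{apriori} comes from a compactness argument and is not explicit. Like the proof in \cite{HM}, ours does not decide whether real nonzero transmission eigenvalues exist.

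\section{Appendix}

We used the following standard facts about a bounded domain $D\subset\R^3$ with smooth boundary.

\medskip

\textit{Regularity from curl and divergence} \cite[Theorem 2.12 and Corollary 2.15]{ABDG}. Let $s\in\{1,2\}$. If $w\in\bL^2$, $\curl w\in\bH^{s-1}$, $\dv w\in H^{s-1}(D)$ and $\nu\times w=0$ on $\Gamma$, then $w\in\bH^s$ and
\begin{equation}\label{divcurl}
\|w\|_{\bH^s}\lesssim\|w\|+\|\curl w\|_{\bH^{s-1}}+\|\dv w\|_{H^{s-1}(D)}.
\end{equation}

\textit{Traces and extension} \cite[Chapter 1]{LM}. The map $q\mapsto(q,\partial_\nu q,\partial_\nu^2q)|_\Gamma$ sends $H^3(D)$ onto $H^{5/2}(\Gamma)\times H^{3/2}(\Gamma)\times H^{1/2}(\Gamma)$. The closure $H^2_0(D)$ of $C_0^\infty(D)$ in $H^2(D)$ consists of the $q\in H^2(D)$ with $q=\partial_\nu q=0$ on $\Gamma$. There is an extension operator from $D$ to $\R^3$ that is bounded in both $L^2$ and $H^1$.

\medskip

\textit{Singular values.} The embedding $J:\bH^2\to\bL^2$ satisfies $s_j(J)=s_j(J^*)=O(j^{-2/3})$. To see this, extend functions boundedly to periodic $H^2$ functions on a cube containing $\overline D$, and truncate their Fourier series at frequency $R$. This approximates $J$ to within $O(R^{-2})$ by an operator of rank $O(R^3)$.

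\end{document}
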